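\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Adiabatic invariants and exact entropy for the Multimicrocanonical Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study slow changes of the external parameters of a finite Hamiltonian
system with $n$ integrals of motion, all of which may depend on the
parameters. Assuming ergodicity on the common level sets, we prove the local
existence of $n-\operatorname{rank}\pi$ adiabatic invariants, where $\pi$ is
the matrix of Poisson brackets of the integrals. This number is optimal. The
result extends the theorem of Hertz and settles the case left open by Rugh and
Adib. For commuting integrals it yields solvable structural equations for the
metric that Vel\'azquez and Guzm\'an left undetermined in their scalar entropy.
That entropy then obeys the heat theorem and the equipartition law exactly, for
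any number of particles. We also obtain an eigenvalue condition on the Tsallis
index of a reservoir.
\end{abstract}

\maketitle

\section{Introduction}

The mechanical foundation of equilibrium Thermodynamics was built for systems
whose only integral of motion is the energy. Its central object is the phase
volume
\begin{equation}
\Gamma(E,a)=\int_{H(X;a)\le E}dX ,
\end{equation}
where $X=(x,p)$ is the microscopic state and $a=(a^1,\dots,a^m)$ are external
parameters. For any number $s$ of degrees of freedom, the entropy $S=\ln\Gamma$
satisfies the heat theorem and the equipartition law \cite{Campisi05,HHD}:
\begin{equation}
\Theta\,dS=dE-\Big\langle\frac{\partial H}{\partial a^i}\Big\rangle da^i ,
\qquad
\Theta=\frac1s\Big\langle p\cdot\frac{\partial H}{\partial p}\Big\rangle .
\label{classic}
\end{equation}
The averages are microcanonical, and repeated indices are summed. If the motion
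is ergodic, $\Gamma$ is an adiabatic invariant \cite{Hertz,Averaging}. The
outcome of a slow process then depends on the final values of the parameters,
and not on the path that led to them.

Nuclei, clusters and self-gravitating systems usually have further integrals of
motion, and the construction fails at its first step: a common level set of
several integrals encloses no volume. Each integral still has a definite mean
rate of change in a slow process. It is not evident, however, that these rates
can be integrated to functions of state, or even that a slow cycle restores the
energy. The existence of an exact entropy for such systems depends on this
question.

\section{Recent Developments}

Vel\'azquez and Guzm\'an \cite{VG} described a system with integrals
$I=(I^1,\dots,I^n)$ by the Multimicrocanonical Distribution
\begin{equation}
\omega_M(X;I,a)=\frac{\delta[I-I(X;a)]}{\Omega(I,a)},
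\qquad \Omega(I,a)=\int\delta[I-I(X;a)]\,dX .
\label{mmc}
\end{equation}
They observed that it does not depend on the coordinates chosen in the space
$\Im$ of the integrals, and argued heuristically that the integrals ought to
commute. Since $\Omega$ is a density, they proposed the scalar entropy
\begin{equation}
S=\ln\frac{\Omega}{\sqrt{\det g}}
\label{entropy}
\end{equation}
and asked for structural equations, of mechanical origin, for the metric
$g_{\mu\nu}$. They also suggested that the Tsallis index could be derived in
this setting, an idea which they pursued with scaling arguments \cite{VG2}.
Vel\'azquez later gave covariant equations that attach a metric to a
probability density \cite{Vel13}. Those equations concern fluctuations at fixed
parameters and do not involve the dynamics.

The closest dynamical result is due to Rugh \cite{Rugh}. He showed that the
volume below the energy surface, taken at fixed values of the other integrals,
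is an adiabatic invariant provided those integrals do not depend on $a$. He
noted that this generally fails when they do, and Adib \cite{Adib} recorded that
case as open. Parameter-dependent integrals are well understood when the level
sets are tori, where action variables exist \cite{AKN,Nekh}, and there is a
related theory for families of symmetry group actions \cite{Montgomery}. Later
accounts give adiabatic invariants for the two extremes, integrable motion and
motion that is ergodic on the energy surface \cite{Robbins,Banerjee}. A recent
derivation of the flatness of the thermodynamic connection likewise takes the
energy as the only integral \cite{Dwivedi}.

To our knowledge, two problems therefore remain:

\begin{itemize}
\item To find the adiabatic invariants of an ergodic system with several
parameter-dependent integrals, without assuming invariant tori, a compact
symmetry group or a separation of variables.

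\item To find equations for $g_{\mu\nu}$ under which (\ref{entropy}) satisfies
the analogue of (\ref{classic}).
\end{itemize}

We solve the first in Sec.~\ref{main} and, for commuting integrals, the second
in Sec.~\ref{persp}. Our tool is a finite-time version of the adiabatic gauge
potential \cite{Jarzynski,Kolodrubetz}, whose averaged bracket is a regularized
form of the two-form of Robbins and Berry \cite{RB}. For chaotic motion this
potential generally has no infinite-time limit. The new observation is that its
brackets with all the integrals do converge, and that this suffices.

\section{Adiabatic Aspects of the Multimicrocanonical Distribution}
\label{main}

Let $H(X;a)$ and $I^\mu(X;a)$, $\mu=1,\dots,n<2s$, be smooth on an open set of
pairs $(X,a)$, with $\{I^\mu,H\}=0$. We use two hypotheses.

\begin{itemize}
\item[(R)] \emph{Regularity.} The map $\Pi(X,a)=(I(X;a),a)$ is a proper
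submersion onto an open set $\mathcal B\subset\mathbb R^{n+m}$ of macroscopic
states. In particular the level sets are compact manifolds.

\item[(E)] \emph{Ergodicity.} For every $a$ and almost every $I$, the flow of
$H$ is ergodic with respect to (\ref{mmc}).
\end{itemize}

By (R), $\Omega$ is smooth and positive, and the average $\langle F\rangle$ of a
smooth function $F(X,a)$ is smooth on $\mathcal B$. For a smooth function $f$ on
$\mathcal B$ we write $\hat f=f\circ\Pi$. The letter $h$ denotes a smooth
function of compact support in $\mathcal B$, and all integrals over $X$ or $I$
are taken at fixed $a$. With $d\sigma=\Omega\,d^nI$ we have
\begin{equation}
\int F\,\hat h\,dX=\int\langle F\rangle\,h\,d\sigma .
\label{disint}
\end{equation}
We put $\partial_\mu=\partial/\partial I^\mu$ and
$\partial_i=\partial/\partial a^i$. The latter is taken at fixed $X$ in phase
space and at fixed $I$ on $\mathcal B$.

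The mean rates of change of the integrals define the \emph{adiabatic transport}
\begin{equation}
D_i=\partial_i+A_i^\mu\partial_\mu ,\qquad
A_i^\mu=\langle\partial_iI^\mu(X;a)\rangle .
\end{equation}
Equivalently, $D_if=\langle\partial_i\hat f\rangle$. The transport is therefore
invariant under every reparametrization $I\to\phi(I,a)$, including those that
depend on $a$. Its dependence on the path is measured by the curvature
$R_{ij}=[D_i,D_j]=R^\mu_{ij}\partial_\mu$.

\medskip\noindent\textbf{Theorem.} \emph{Assume} (R) \emph{and} (E).
\emph{Then $\{I^\mu,I^\nu\}=\hat\pi^{\mu\nu}$ for a smooth matrix $\pi$ on
$\mathcal B$. Put $r=n-\operatorname{rank}\pi$.}
\begin{itemize}
\item[(i)] \emph{Near any point around which $r$ is constant, there are
functions $J^1,\dots,J^r$, with independent $I$-gradients, such that
$D_iJ^\alpha=0$ and $\pi^{\mu\nu}\partial_\nu J^\alpha=0$. The energy is a
function of $J$ and $a$ alone.}
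\item[(ii)] \emph{If the integrals commute, then $R_{ij}=0$ and $r=n$, and the
$J^\alpha$ can be chosen so that $\Omega=|\det(\partial J/\partial I)|$.}
\item[(iii)] \emph{The $J^\alpha$ are adiabatic invariants of the true motion,
in the sense of Eq.~(\ref{adiab}) below.}
\item[(iv)] \emph{The number $r$ is optimal. Every system without parameters
that satisfies} (R) \emph{and} (E) \emph{belongs to a family satisfying} (R)
\emph{and} (E) \emph{in which the equations $D_iJ=0$ have at most $r$
independent solutions at a prescribed point.}
\end{itemize}

The points admitted in (i) form an open dense set, since the rank is lower
semicontinuous. The theorem follows from six facts, each of which we prove as it
is stated.

\begin{itemize}
\item \textbf{1. The transport preserves the measure, and its curvature is a
covariance.} Let $\delta_if=\partial_i\hat f-\widehat{D_if}$ be the fluctuating
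part of $\partial_i\hat f$. Under (R) alone,
\end{itemize}
\begin{gather}
\partial_i\Omega+\partial_\mu(\Omega A_i^\mu)=0 ,\label{cont}\\
\int h\,R_{ij}f\,d\sigma=\int(\delta_ih\,\delta_jf-\delta_jh\,\delta_if)\,dX .
\label{curv}
\end{gather}

\emph{Proof.} Differentiating $\int h\,d\sigma=\int\hat h\,dX$ gives
$\partial_i\int h\,d\sigma=\int D_ih\,d\sigma$, which is (\ref{cont}) after an
integration by parts. Apply the same rule to
$\int hD_jf\,d\sigma=\int\hat h\,\partial_j\hat f\,dX$:
\[
\int(D_ih\,D_jf+h\,D_iD_jf)\,d\sigma
=\int(\partial_i\hat h\,\partial_j\hat f+\hat h\,\partial_i\partial_j\hat f)\,dX .
\]
The fluctuations have zero average, so
$\langle\partial_i\hat h\,\partial_j\hat f\rangle
=D_ih\,D_jf+\langle\delta_ih\,\delta_jf\rangle$. Antisymmetrizing in $i,j$ gives
(\ref{curv}). $\square$

\begin{itemize}
\item \textbf{2. The space of the integrals has a Poisson bracket, and the
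transport preserves it.} The matrix $\pi$ exists. With
$\{f,k\}_\pi=\pi^{\mu\nu}\partial_\mu f\,\partial_\nu k$, we have for all smooth
$F$, $f$, $k$
\end{itemize}
\begin{gather}
\langle\{F,\hat f\}\rangle=\{\langle F\rangle,f\}_\pi ,\label{avg}\\
D_i\{f,k\}_\pi=\{D_if,k\}_\pi+\{f,D_ik\}_\pi .\label{leib}
\end{gather}

\emph{Proof.} By (E), a smooth integral of motion equals its average almost
everywhere, and hence everywhere by continuity. This applies to $H$, so that
$H=\hat E$ for a function $E$ on $\mathcal B$. By the Jacobi identity it also
applies to $\{I^\mu,I^\nu\}$, which defines $\pi$.

Liouville's theorem gives the integration by parts
\begin{equation}
\int F_1\{F_2,F_3\}\,dX=-\int F_3\{F_2,F_1\}\,dX
\label{parts}
\end{equation}
when one of the functions has compact support. Thus
$\int\hat h\{F,\hat f\}\,dX=\int F\{\hat f,\hat h\}\,dX$. Since
$\{\hat f,\hat h\}$ is constant on the level sets, this integral does not change
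when $F$ is replaced by its average. As $h$ is arbitrary, (\ref{avg}) follows.
Averaging
$\partial_i\{\hat f,\hat k\}=\{\partial_i\hat f,\hat k\}+\{\hat f,\partial_i\hat k\}$
and using (\ref{avg}) gives (\ref{leib}). $\square$

\begin{itemize}
\item \textbf{3. The curvature is a limit of Hamiltonian vector fields.} There
are smooth functions $B^T_{ij}$ on $\mathcal B$ such that, for all $f$ and $h$,
\end{itemize}
\begin{equation}
\int h\,R_{ij}f\,d\sigma=\lim_{T\to\infty}\int h\,\{f,B^T_{ij}\}_\pi\,d\sigma .
\label{limit}
\end{equation}

\emph{Proof.} Let $U_t$ denote composition with the flow of $H$ at fixed $a$,
which is complete by (R). Define
\[
M_TF=\frac1T\int_0^TU_tF\,dt ,\qquad
G_TF=-\frac1T\int_0^T(T-t)\,U_tF\,dt .
\]
An integration by parts in $t$ gives
\begin{equation}
\{G_TF,H\}=G_T\{F,H\}=F-M_TF .
\label{homol}
\end{equation}
The flow is canonical and conserves $\hat f$, so that
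$\{G_TF,\hat f\}=G_T\{F,\hat f\}$. Moreover $\{\hat f,H\}=0$ holds for every
$a$, and differentiation gives
$\{\partial_iH,\hat f\}=\{\partial_i\hat f,H\}$. The smooth function
$\xi_i^T=G_T\partial_iH$ therefore satisfies
\begin{equation}
\{\xi^T_i,\hat f\}=G_T\{\partial_i\hat f,H\}
=(1-M_T)\,\partial_i\hat f=(1-M_T)\,\delta_if .
\label{key}
\end{equation}
The same $\xi_i^T$ serves for every $f$. By (E) and the mean ergodic theorem,
$\langle(M_T\delta_if)^2\rangle\to0$ for almost every $I$. Dominated convergence
then gives $\{\xi_i^T,\hat f\}\to\delta_if$ in $L^2(dX)$ on compact sets.

For any smooth $\xi_i$ and $\xi_j$, we use in turn (\ref{parts}), the Jacobi
identity and (\ref{avg}):
\begin{align}
\int\big(\{\xi_i,\hat h\}\{\xi_j,\hat f\}-\{\xi_j,\hat h\}\{\xi_i,\hat f\}\big)dX
&=-\int\hat h\,\big(\{\xi_i,\{\xi_j,\hat f\}\}-\{\xi_j,\{\xi_i,\hat f\}\}\big)dX
\nonumber\\
&=\int\hat h\,\{\hat f,\{\xi_i,\xi_j\}\}\,dX
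=\int h\,\{f,\langle\{\xi_i,\xi_j\}\rangle\}_\pi\,d\sigma .
\label{jac}
\end{align}
Take $\xi_i=\xi_i^T$. The left side converges to the right side of (\ref{curv}).
This proves (\ref{limit}) with $B^T_{ij}=\langle\{\xi_i^T,\xi_j^T\}\rangle$. No
convergence of $\xi_i^T$ or of $B_{ij}^T$ has been used. $\square$

\begin{itemize}
\item \textbf{4. The invariants exist.} Parts (i) and (ii) hold.
\end{itemize}

\emph{Proof.} Where $r$ is constant, the covectors $h_\mu$ with
$h_\mu\pi^{\mu\nu}=0$ form a smooth bundle. For each of its compactly supported
sections, (\ref{limit}) with $f=I^\mu$ gives
$\int h_\mu R^\mu_{ij}\,d\sigma=0$. Hence $R_{ij}$ lies at every point in the
image of $\pi$, which is spanned by the fields $Z_f=\{f,\cdot\}_\pi$.

The Jacobi identity gives $[Z_f,Z_k]=Z_{\{f,k\}_\pi}$, and (\ref{leib}) gives
$[D_i,Z_f]=Z_{D_if}$. The fields $D_i$ and $Z_f$ thus span an involutive
distribution of codimension $r$. By the theorem of Frobenius it has $r$
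independent local first integrals $J^\alpha$. Their $I$-gradients are
independent because $\partial_iJ^\alpha=-A_i^\mu\partial_\mu J^\alpha$. Complete
$(a,J)$ to coordinates $(a,J,z)$ on a small box. The fields $\partial/\partial z$
span the image of $\pi$, and $Z_fE=0$ for all $f$. So $E$ does not depend on
$z$, which proves (i).

If $\pi=0$, then $R_{ij}=0$ by (\ref{limit}), and $J$ is a system of coordinates
on $\Im$ in which $A_i^\mu=0$. By (\ref{cont}), the density of states
$\widetilde\Omega$ in these coordinates does not depend on $a$. Replacing $J^1$
by $\int\widetilde\Omega\,dJ^1$ makes it equal to one, which proves (ii).
$\square$

\begin{itemize}
\item \textbf{5. The transport describes the true slow motion.} Let $a(\tau)$,
$0\le\tau\le1$, be a smooth path, with $\dot a=da/d\tau$. Let $f$ be smooth near
a compact set $\mathcal C\subset\mathcal B$, and put
$C_\tau=\{X:\Pi(X,a(\tau))\in\mathcal C\}$. Follow the motion generated by
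$H(X;a(\epsilon t))$ from $X\in C_0$ until $t=1/\epsilon$, or until it first
leaves $C_{\epsilon t}$. With $\hat f$ and $\widehat{D_if}$ evaluated along this
motion,
\end{itemize}
\begin{equation}
\lim_{\epsilon\to0}\int_{C_0}\sup_t\Big|\hat f(t)-\hat f(0)
-\epsilon\int_0^t\dot a^i\,\widehat{D_if}\,dt'\Big|\,dX=0 .
\label{adiab}
\end{equation}

\emph{Proof.} This is the averaging argument of Anosov and Kasuga
\cite{Averaging}, which we include for completeness. Put $u=\dot a^i\delta_if$
and $w=G_Tu$, both regarded as functions of $(X,\tau)$. By (\ref{homol}),
\[
\frac{d}{dt}(\hat f-\epsilon w)-\epsilon\,\dot a^i\widehat{D_if}
=\epsilon M_Tu-\epsilon^2\partial_\tau w .
\]
For fixed $T$, the functions $w$ and $\partial_\tau w$ are bounded on the compact
set concerned. The driven motion preserves $dX$. The integral in (\ref{adiab})
is therefore at most
\[
c_T\,\epsilon+\int_0^1d\tau\int_{C_\tau}|M_Tu|\,dX ,
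\]
with $c_T$ independent of $\epsilon$. Let $\epsilon\to0$ and then $T\to\infty$.
The last term tends to zero by (E) and dominated convergence. $\square$

Taking $f=J^\alpha$ proves (iii). In particular a slow cycle that keeps the state
in the box of Fact 4 restores the energy, whether or not the integrals commute.
If they commute, all of them are restored. In that case a trajectory that starts
in a smaller box can escape only by changing $J$ by a fixed amount, so the
measure of the escaping trajectories also tends to zero.

\begin{itemize}
\item \textbf{6. Noncommutativity can always be turned into curvature.} Consider
a system without parameters satisfying (R) and (E), and a value $I_0$. It is the
member $a=0$ of a family with parameters $a^0,\dots,a^n$, satisfying (R) and (E),
for which
\end{itemize}
\begin{equation}
R^\mu_{0\nu}=\pi^{\mu\nu}\qquad\text{at }(I_0,0),\quad \mu,\nu=1,\dots,n .
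\label{sharp}
\end{equation}

\emph{Proof.} If $\pi(I_0)=0$, take the constant family. Otherwise choose
$\phi_0(I)$ with $Z_{\phi_0}\ne0$ at $I_0$. Integrating along this field, we find
functions $\phi_\nu(I)$ with $\{\phi_0,\phi_\nu\}_\pi=I^\nu$ near $I_0$.

The level set of $I_0$ has positive dimension, so some smooth function is not
constant on it. Subtract its average and divide by its standard deviation. This
gives a smooth $\chi(X)$ with $\langle\chi\rangle=0$ and $\langle\chi^2\rangle=1$
on a neighborhood of $I_0$. Cut off the $\phi_i$ so that they have compact
support in that neighborhood, without changing them near $I_0$, and put
$\chi_i=\hat\phi_i\,\chi$.

Let $\Phi_a$ be the time-one map of the Hamiltonian $a^i\chi_i$. It is
canonical, so the family $H\circ\Phi_a$, $I\circ\Phi_a$ satisfies (R) and (E). At
$a=0$ we have $\partial_iI^\mu=\{I^\mu,\chi_i\}$, whose average vanishes by
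(\ref{avg}). Thus $\delta_if=-\{\chi_i,\hat f\}$, and (\ref{curv}) and
(\ref{jac}) give $R_{ij}f=\{f,\langle\{\chi_i,\chi_j\}\rangle\}_\pi$. Now
\[
\{\chi_i,\chi_j\}=\chi^2\{\hat\phi_i,\hat\phi_j\}
+\tfrac12\hat\phi_j\{\hat\phi_i,\chi^2\}+\tfrac12\hat\phi_i\{\chi^2,\hat\phi_j\} .
\]
By (\ref{avg}) the last two terms have zero average. Hence
$\langle\{\chi_0,\chi_\nu\}\rangle=I^\nu$ near $I_0$, and (\ref{sharp}) follows.
$\square$

In this family any solution of $D_iJ=0$ has $R_{0\nu}J=0$. Its $I$-gradient at
$(I_0,0)$ then lies in the kernel of $\pi$, which has dimension $r$. This proves
(iv) and completes the proof of the theorem. It also gives a precise content to
the commutativity requirement of Ref.~\cite{VG}: \emph{the integrals of an
ergodic system commute if and only if the curvature vanishes at that system in
every ergodic family containing it.}

For commuting integrals we can also say what happens when ergodicity fails.

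\begin{itemize}
\item \textbf{Reciprocity.} Assume (R) and $\{I^\mu,I^\nu\}=0$, but not (E). Let
$P=\lim M_T$ be the orthogonal projection on the invariant functions of a level
set. Then
\end{itemize}
\begin{gather}
\Omega R^\mu_{ij}=\partial_\nu(\Omega\,Q^{\mu\nu}_{ij}),\qquad
Q^{\mu\nu}_{ij}\equiv
\langle\delta_iI^\mu\,\delta_jI^\nu-\delta_iI^\nu\,\delta_jI^\mu\rangle ,
\label{Q}\\
Q^{\mu\nu}_{ij}=
\langle P\delta_iI^\mu\,P\delta_jI^\nu-P\delta_iI^\nu\,P\delta_jI^\mu\rangle .
\label{recip}
\end{gather}

\emph{Proof.} Equation (\ref{Q}) is (\ref{curv}) with $f=I^\mu$, since
$\delta_ih=\widehat{\partial_\nu h}\,\delta_iI^\nu$. Equation (\ref{key}) and,
with $\pi=0$, Eq.~(\ref{avg}) hold without (E). By the latter,
\[
\langle\{\xi_i^T,I^\mu\}\{\xi_j^T,I^\nu\}\rangle
=-\langle\xi_i^T\{\{\xi_j^T,I^\nu\},I^\mu\}\rangle ,
\]
which is symmetric in $\mu,\nu$ by the Jacobi identity. Letting $T\to\infty$
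shows that $\langle(1-P)\delta_iI^\mu\,(1-P)\delta_jI^\nu\rangle$ is symmetric in
$\mu,\nu$. This is (\ref{recip}). $\square$

For $n=1$ we have $Q=0$ by antisymmetry, which explains why the heat theorem
(\ref{classic}) needs no dynamical hypothesis. For $n\ge2$, $Q$ vanishes on every
ergodic level set, so the transport is flat as soon as these are dense in
$\mathcal B$. The relation is also stable. Suppose that one ergodic component of
a level set has probability $1-\eta$, and that all $|\delta_iI^\mu|\le c$ on that
level set. Since the mean is zero, $|P\delta_iI^\mu|\le c\eta/(1-\eta)$ on the
component, and (\ref{recip}) gives $|Q|\le2c^2\eta/(1-\eta)$.

Commutativity alone does not imply flatness. Take three oscillators with actions
$\rho_1,\rho_2,\rho_3$, two small parameters $a,b$, and
\[
I^1=\rho_1+(1+a)\rho_3,\qquad I^2=\rho_2+b\rho_3,\qquad H=I^1+I^2 .
\]
Near positive values of $I^1$ and $I^2$, the action $\rho_3$ is uniformly
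distributed on $[0,I^1/(1+a)]$. Hence
$D_a=\partial_a+\langle\rho_3\rangle\,\partial/\partial I^1$ and
$D_b=\partial_b+\langle\rho_3\rangle\,\partial/\partial I^2$, with
$\langle\rho_3\rangle=I^1/[2(1+a)]$. At $a=b=0$ their commutator is
$-\frac14I^1\,\partial/\partial I^2\neq0$.

\section{General perspectives}
\label{persp}

We now return to the entropy (\ref{entropy}). Assume (R) and (E), let the
integrals commute, and let the phase space be a cotangent bundle. The analogue of
the temperature in (\ref{classic}) is the vector field
$\Theta=\Theta^\mu\partial_\mu$ with
\begin{equation}
\Theta^\mu=\frac1s\Big\langle p\cdot\frac{\partial I^\mu}{\partial p}\Big\rangle .
\end{equation}
We assume $\Theta\ne0$. This holds for the usual Hamiltonians, where
$\Theta^\mu\partial_\mu E$ is $2/s$ times the mean kinetic energy.

Consider the enlarged family $H(x,e^{\lambda/s}p;a)$, $I(x,e^{\lambda/s}p;a)$.
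The dilation of the momenta multiplies the Poisson bracket and the Liouville
measure by constants, so it preserves (R), (E) and commutativity. In this family
the $A_i^\mu$ are unchanged, the density of states is $e^{-\lambda}\Omega$, and
$D_\lambda=\partial_\lambda+\Theta$. Part (ii) of the theorem and
Eq.~(\ref{cont}) give
\begin{equation}
[D_i,\Theta]=0,\qquad\partial_\mu(\Omega\,\Theta^\mu)=\Omega .
\label{dil}
\end{equation}

The metric specifies the cell with which states are counted. In the spirit of
Ehrenfest's adiabatic principle, we require it to be carried along by all these
transports. With $\mathcal L$ the Lie derivative on $\Im$, this gives the
\emph{structural equations}
\begin{equation}
\partial_ig+\mathcal L_{A_i}g=0,\qquad\mathcal L_\Theta\,g=0 .
\label{struct}
\end{equation}
They are reparametrization invariant, and their coefficients are mechanical
averages. They are also overdetermined: the first set implies
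$\mathcal L_{R_{ij}}g=0$, so it admits arbitrary initial metrics only if
$R_{ij}=0$. The theorem supplies this compatibility condition.

\begin{itemize}
\item \textbf{Corollary.} Fix $a_0$ and a small hypersurface $\Sigma$ of $\Im$
transversal to $\Theta$. Every smooth positive definite $g_{\mu\nu}$ prescribed
along $\Sigma$ at $a_0$ extends to a unique local solution of (\ref{struct}). Its
entropy (\ref{entropy}) satisfies, with $\beta_\mu=\partial_\mu S$,
\begin{equation}
dS=\beta_\mu\Big(dI^\mu-\Big\langle\frac{\partial I^\mu}{\partial a^i}\Big\rangle da^i\Big),
\qquad
\beta_\mu\Big\langle p\cdot\frac{\partial I^\mu}{\partial p}\Big\rangle=s ,
\label{laws}
\end{equation}
and is an adiabatic invariant. Conversely, every smooth function satisfying
(\ref{laws}) is locally the entropy of a solution of (\ref{struct}).
\end{itemize}

\emph{Proof.} The fields $D_1,\dots,D_m,\Theta$ are independent and commute.
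Let $y$ be coordinates on $\Sigma$. Following the flows of these fields from
$\Sigma$, we obtain coordinates $(a,\theta,y)$ in which $D_i=\partial_i$ and
$\Theta=\partial_\theta$. Equations (\ref{struct}) then say that the components
of $g$ depend only on $y$, which proves existence and uniqueness. By (\ref{cont})
and (\ref{dil}), $\Omega=e^\theta\Omega_0(y)$ in these coordinates, so
\[
S=\theta+\ln\frac{\Omega_0(y)}{\sqrt{\det g(y)}} .
\]
Equations (\ref{laws}) read $\partial_iS=0$ and $\partial_\theta S=1$, and are
satisfied. Adiabatic invariance follows from Fact 5. The general solution of
(\ref{laws}) is $\theta$ plus a function of $y$, and it is obtained by
multiplying $g$ by a suitable positive function of $y$. $\square$

For $n=1$ and $I=H$, the product $g\Theta^2$ is constant, so that
$S=\ln|\Omega\Theta|+\text{const}$. If the energy surfaces bound compact regions,
the divergence theorem gives $\Omega\Theta=\Gamma$. The entropy (\ref{entropy})
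is then that of Gibbs and Hertz.

For $n\ge2$ some initial data cannot be avoided: no rule based only on the
canonical structure and the partition into level sets can select a metric for
every system. Indeed, take a free particle on a two-dimensional torus, with
$I=(p_1,p_2)$. The canonical map
$(x_1,x_2,p_1,p_2)\to(x_1,x_2-x_1,p_1+p_2,p_2)$ permutes the level sets and fixes
the value $I=(1,0)$. A metric given by such a rule would be invariant under this
map. At the fixed value this means $g_{12}=g_{11}+g_{12}$, and so $g_{11}=0$.

A chaotic system in which everything can be computed shows that the hypotheses
can be met with $1<n<s$. Take two closed connected surfaces of negative
curvature, with kinetic energies $K_1,K_2$ and areas $v_1,v_2$. Let $V>0$ be a
function on the first surface, with mean value $\bar V$. Both metrics and $V$ may
depend smoothly on $a$ in any way. The Hamiltonian $H=K_1+VK_2$ commutes with
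$K_2$, and we call their values $E$ and $L$.

For small $L/E>0$, the Jacobi metric of $K_1+LV$ has negative curvature. After
division of the vector field by $V$, the motion on a level set is the product of
a time change of its geodesic flow and the geodesic flow of the second surface.
Geodesic flows on closed manifolds of negative curvature are mixing
\cite{Anosov67}. The first factor is thus ergodic and the second is mixing, so
the product is ergodic and (E) holds.

On a level set the two positions are independent and uniform, and the momenta are
isotropic. The angular average of $\partial_iK_k$ is $-K_k$ times the logarithmic
derivative of the area element. This gives
\[
A_i^L=-L\,\partial_i\ln v_2,\qquad
v_1A_i^E=-E\,\partial_iv_1+L\,\partial_i(v_1\bar V)+v_1\bar VA_i^L ,
\]
together with $\Omega=4\pi^2v_1v_2$ and $\Theta^\mu=I^\mu/2$. The two invariants
predicted by the theorem are
\begin{equation}
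J^1=2\pi v_1(E-\bar VL),\qquad J^2=2\pi v_2L .
\end{equation}
The metric $(d\ln J^1)^2+(d\ln J^2)^2$ solves (\ref{struct}) and gives
$S=\ln(J^1J^2)$. By contrast, neither $\ln\Omega$ nor the volume of
Ref.~\cite{Rugh}, which here equals $2\pi v_2J^1$, is invariant when $v_2$ alone
is varied.

Finally, consider the entropic index. Let a reservoir be described by additive
integrals $I$, and suppose that a weight $W(I)$ has the Tsallis form
\begin{equation}
W(I-\Delta)=W(I)\,[1-(1-q)\,b_\mu\Delta^\mu]^{1/(1-q)},\qquad
b_\mu=\partial_\mu\ln W ,
\end{equation}
for $I$ in an open set and small $\Delta$. The second order in $\Delta$ gives
$\partial_\nu b_\mu=-(1-q)b_\mu b_\nu$. If $b_\mu\Theta^\mu$ is a constant
$\kappa\neq0$, differentiation gives
\begin{equation}
b_\mu\,\partial_\nu\Theta^\mu=\kappa\,(1-q)\,b_\nu .
\end{equation}
For the number of states $W=e^S$ we have $\kappa=1$ by (\ref{laws}). Thus
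\emph{$1-q$ must be an eigenvalue of the matrix
$\partial\Theta^\mu/\partial I^\nu$}, whatever initial data are chosen for the
metric. Mechanics leaves at most $n$ candidates for $q$. For $W=\Omega$,
Eq.~(\ref{dil}) gives $\kappa=1-\partial_\mu\Theta^\mu$, and the argument applies
whenever this is a nonzero constant. For $n=1$ and $W=e^S$ we recover the known
relation $1-q=1/C$, with $C$ the heat capacity of the reservoir \cite{Bath}. This
is only a necessary condition. We do not prove the equivalence with a generalized
canonical ensemble in the thermodynamic limit that was contemplated in
Ref.~\cite{VG}.

\section{Conclusions}

An ergodic system with $n$ parameter-dependent integrals of motion has
$n-\operatorname{rank}\pi$ adiabatic invariants, and no larger number can be
guaranteed. When the integrals commute, the invariants label the whole
macroscopic state. The metric of the Multimicrocanonical Distribution can then be
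transported consistently, and its scalar entropy satisfies the heat theorem and
the equipartition law with no thermodynamic limit.

These results are local and concern compact regular level sets, so they exclude
passages through critical values. Ergodicity is an assumption, as it is in the
adiabatic theorem of Hertz. For commuting integrals, Eqs.~(\ref{Q}) and
(\ref{recip}) give the exact curvature that its failure produces.

\begin{thebibliography}{99}
\bibitem{Campisi05} M. Campisi, Stud. Hist. Philos. Mod. Phys. \textbf{36}, 275
(2005).
\bibitem{HHD} S. Hilbert, P. H\"anggi and J. Dunkel, Phys. Rev. E \textbf{90},
062116 (2014).
\bibitem{Hertz} P. Hertz, Ann. Phys. (Leipzig) \textbf{33}, 225 and 537 (1910).
\bibitem{Averaging} D. V. Anosov, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{24}, 721
(1960); T. Kasuga, Proc. Japan Acad. \textbf{37}, 366 (1961); P. Lochak and
C. Meunier, \emph{Multiphase Averaging for Classical Systems} (Springer, 1988).
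\bibitem{VG} L. Vel\'azquez and F. Guzm\'an, \emph{Geometric aspects in
Equilibrium Thermodynamics}, arXiv preprint (May 2001).
\bibitem{VG2} L. Vel\'azquez and F. Guzm\'an, \emph{Some remarks about the
Tsallis' Formalism}, arXiv:cond-mat/0107441.
\bibitem{Vel13} L. Vel\'azquez, \emph{Curvature of fluctuation geometry and its
implications on Riemannian fluctuation theory}, arXiv:1307.7762.
\bibitem{Rugh} H. H. Rugh, Phys. Rev. E \textbf{64}, 055101 (2001);
arXiv:nlin/0201062.
\bibitem{Adib} A. B. Adib, \emph{Adiabatic invariance with first integrals of
motion}, arXiv:cond-mat/0205237.
\bibitem{AKN} V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, \emph{Mathematical
Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, 2006).
\bibitem{Nekh} N. N. Nekhoroshev, Tr. Mosk. Mat. Obshch. \textbf{26}, 181 (1972).
\bibitem{Montgomery} R. Montgomery, Commun. Math. Phys. \textbf{120}, 269 (1988).
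\bibitem{Robbins} J. M. Robbins, \emph{Topological phase effects},
arXiv:1008.5331.
\bibitem{Banerjee} R. Banerjee, S. Khamnei, A. Polkovnikov and S. Morawetz,
\emph{Partial Reversibility and Counterdiabatic Driving in Nearly Integrable
Systems}, arXiv:2602.22317.
\bibitem{Dwivedi} R. Dwivedi, \emph{Microscopic Explication for gauge-theoretic
formulations of Thermodynamics}, arXiv:2612.24790.
\bibitem{Jarzynski} C. Jarzynski, Phys. Rev. Lett. \textbf{74}, 1732 (1995).
\bibitem{Kolodrubetz} M. Kolodrubetz, D. Sels, P. Mehta and A. Polkovnikov,
Phys. Rep. \textbf{697}, 1 (2017).
\bibitem{RB} J. M. Robbins and M. V. Berry, Proc. R. Soc. Lond. A \textbf{436},
631 (1992).
\bibitem{Anosov67} D. V. Anosov, \emph{Geodesic flows on closed Riemannian
manifolds of negative curvature}, Proc. Steklov Inst. Math. \textbf{90} (1967).
\bibitem{Bath} M. P. Almeida, Physica A \textbf{300}, 424 (2001); M. Campisi,
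\emph{On the Limiting Cases of Nonextensive Thermostatistics},
arXiv:cond-mat/0611068.
\end{thebibliography}

\end{document}
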